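\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,array,enumerate}
\usepackage{hyperref}

\newcommand{\Vmin}{\mathbf{V}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title[Spherical duality by invariant theory]{Spherical duality for
exceptional dual pairs by classical invariant theory}
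\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loke and Savin showed that, for the split real dual pairs in $\bfE_6$
and $\bfE_7$ with a member of type $\mathbf G_2$, theta lifting matches
the spherical representations bijectively. They proved one half of
this in $\bfE_8$. We give a short algebraic proof of their theorem in
all three cases. Two characteristic polynomials and the Pl\"ucker
relations replace the matrix coefficient estimates, the branching laws
and the quaternionic representations of the original argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a split real group of type $\bfE_6$, $\bfE_7$ or $\bfE_8$,
simply connected as an algebraic group, and let $\Vmin$ be its minimal
Harish-Chandra module. There is a split dual pair $G_1\times G_2$ in
$H$ in which $G_2$ has type $\mathbf G_2$ and $G_1$ has type
$\mathbf A_2$, $\mathbf C_3$ or $\mathbf F_4$, respectively. When size
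matters more than type, we write $G$ for the member of smaller
dimension and $G'$ for the other one. Thus $G=G_1$ in type $\bfE_6$,
and $G=G_2$ otherwise. We denote by $K$ a maximal compact subgroup of
$G$ and by $\frakg=\frakk\oplus\frakp$ the complexified Cartan
decomposition, and we use similar notation for the other groups.

If $\sigma$ is an irreducible Harish-Chandra module of either member,
then the largest $\sigma$-isotypic quotient of $\Vmin$ has the form
$\sigma\otimes\Theta(\sigma)$, where $\Theta(\sigma)$ is a module for
the other member \cite{Ho}. The infinitesimal characters of the two
factors were matched in \cite{HPS} and \cite{Li}. Loke and Savin
\cite{LS19} proved that a spherical vector $v_0\neq0$ of $\Vmin$
satisfies
\[
U(\frakg)\cdot v_0=\Vmin^{K'}\quad\text{and}\quad
U(\frakg')\cdot v_0=\Vmin^{K},
\]
the first identity in all three types and the second in types $\bfE_6$
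and $\bfE_7$. They deduced \emph{strong duality} for spherical
$\sigma$ in these two types: $\Theta(\sigma)$ has finite length and a
unique irreducible quotient, and passing to this quotient gives
mutually inverse bijections between the spherical modules of $G$ and
$G'$. In type $\bfE_8$ they obtained the part that follows from the
first identity. We reprove all of this, see Proposition~\ref{P:main}
and Corollaries~\ref{C:one} and~\ref{C:two}.

\smallskip

The proof in \cite{LS19} embeds $S(\frakp)$ in $\Vmin^{K'}$ by
integrating matrix coefficients of $\Vmin$ against those of the
principal series, and then compares dimensions. The dimensions come
from three families of branching laws and from a see-saw in the
quaternionic form of $\bfE_7$. The second identity also needs a
generic irreducibility theorem. The recent paper \cite{LS26} extends
the first identity to further dual pairs, again by matrix coefficients
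and dimension counts.

Here is the outline of our proof. The graded module $R$ of $\Vmin$ is
the homogeneous coordinate ring of a classical Grassmannian, and it is
enough to show that the relevant rings of invariants in $R$ are
generated in degree one. For $K_1$, the spectral theorem shows that
every invariant is a rational function of the coefficients of two
cubic polynomials, with a denominator that involves only the first
cubic. The group $K_2$ mixes the two cubics, so there is no
denominator. This treats the three types at once. For $K_2$ in type
$\bfE_7$, the question reduces to the invariants of six traceless
$2\times2$ matrices, and the Pl\"ucker relations say that all products
of these matrices vanish. Type $\bfE_6$ follows by restriction. These
two computations occupy Sections~\ref{S:cubics} and~\ref{S:plucker}.

\smallskip

Several ideas are borrowed. Reducing duality to a first fundamental
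theorem of invariant theory is the method of Howe \cite{Ho}. The ring
$R$ goes back to \cite{BK}, and the graded form of the two identities
is formulated in \cite{LS26}. Savin \cite{Sa26a,Sa26b} computes
quotients like $R/\frakp_1R$ from the Pl\"ucker relations for dual
pairs with a member of type $\mathbf A_1$, and
Section~\ref{S:plucker} is in the same spirit. The two cubics are the
familiar Gelfand--Zetlin invariants of a matrix and its corner, and
formula \eqref{E:solve} is the one used in the classical converse to
Cauchy's interlacing theorem \cite[Section 4.3]{HJ}. The passage from
the identities to duality is essentially that of \cite{LS19}.

\smallskip

One convention is in force throughout. As in \cite{LS19}, in type
$\bfE_6$ we adjoin to $H$ its Cartan involution $\epsilon$, which is
an outer automorphism. Then $G_1$ denotes the centralizer
$\SL_3(\bbR)\rtimes\mathbb Z/2\mathbb Z$ of $G_2$ in the enlarged
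group, and ``spherical'' refers to its full maximal compact subgroup
$\rO_3$.

\section{Compact subgroups of the dual pairs}\label{S:groups}

We recall the position of $K_1$ and $K_2$ in $K_H$, as listed in
\cite[Sections 4.1, 5.2 and 6.1]{LS19}. Only this description of the
groups is taken from that paper. We replace compact groups by finite
central covers when convenient, since this does not change invariants.

\subsection{}\label{SS:K1}
The groups $K_H$ and $K_1$ are as follows.
\[
\begin{array}{c|c|c|c|c}
H & K_H & \frakp_H & K_1 & \dim\frakp_1\\ \hline
\bfE_6 & \Sp_8\times\langle\epsilon\rangle &
  \Lambda^4\bbC^8/\Lambda^2\bbC^8 & \rO_3 & 5\\
\bfE_7 & \SU_8 & \Lambda^4\bbC^8 & \rU_3 & 12\\
\bfE_8 & \Spin_{16} & \Lambda^{\mathrm{even}}\bbC^8 &
  \Sp_6\times\SU_2 & 28
\end{array}
\]
In type $\bfE_6$, write $\bbC^8$ as the sum of two dual Lagrangian
subspaces and identify $\langle\epsilon\rangle$ with $\{\pm1\}$. Then
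$g\in\rO_3$ maps to $(\diag(g,1,g,1),\det g)$. In type $\bfE_7$, an
element $g\in\rU_3$ maps to $\diag(g,\det g^{-1},g,\det g^{-1})$. In
type $\bfE_8$ the embedding is
$\Sp_6\times\SU_2\subset\SU_8\subset\Spin_{16}$, where $\SU_8$ acts on
$\Lambda^{\mathrm{even}}\bbC^8$ in the natural way.

\subsection{}\label{SS:K2}
We have $K_2=\SU_{2,l}\times\SU_{2,s}$, the factors belonging to a
long and a short root. The $K_2$-module
$\frakp_2=\bbC^2\otimes S^3\bbC^2$ is irreducible of dimension $8$. In
types $\bfE_6$ and $\bfE_7$, after reordering the basis of $\bbC^8$,
the embedding of $K_2$ is
\[
(h,g)\mapsto\diag(h,g,g,g)\in\SU_2^4\subset\Sp_8\subset\SU_8 .
\]

\section{The graded minimal representation}

\subsection{}
Let $\omega$ be the highest weight of $\frakp_H$, and let $V(n\omega)$
be the irreducible $K_H$-module of highest weight $n\omega$. By
\cite{BK}, the irreducible module $\Vmin$ has the $K_H$-types
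\[
\Vmin=\bigoplus_{n\geq0}V(n\omega).
\]
In type $\bfE_6$ the element $\epsilon$ acts on $V(n\omega)$ by
$(-1)^n$. Filter $\Vmin$ by the subspaces $U_n(\frakh)\cdot v_0$, and
let $R=\bigoplus R_n$ be the associated graded module. Since
$\frakk_H$ kills $v_0$, it is the quotient of $S(\frakp_H)$ by a
$K_H$-stable graded ideal. In particular it is an algebra. The next
lemma is well known.

\begin{lemma}
The algebra $R$ is the homogeneous coordinate ring of the orbit of the
highest weight line in $\mathbb P(\frakp_H^*)$.
\end{lemma}

\begin{proof}
As a $K_H$-module $R$ is isomorphic to $\Vmin$. It is therefore
infinite dimensional, and no $R_n$ vanishes. Each $V(k\omega)$ occurs
once in $R$, and it does not occur in $S^n(\frakp_H)$ if $k>n$.
Induction on $n$ gives $R_n\cong V(n\omega)$. The coordinate ring has
the same graded pieces, by the Borel--Weil theorem. Since $V(n\omega)$
has multiplicity one in $S^n(\frakp_H)$, the two quotients of
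$S(\frakp_H)$ coincide.
\end{proof}

In types $\bfE_6$ and $\bfE_7$ the orbit is the Grassmannian of
Lagrangian, respectively all, $4$-planes in $\bbC^8$, in its Pl\"ucker
embedding. In type $\bfE_8$ it is the variety of pure spinors. In each
case $R$ is a domain and $R_1=\frakp_H$.

\subsection{}
Let $\{i,j\}=\{1,2\}$. Since $K_j$ centralizes $\frakg_i$, we have maps
\[
m_i\colon U(\frakg_i)\otimes_{U(\frakk_i)}\bbC\rightarrow\Vmin^{K_j}
\quad\text{and}\quad
\mu_i\colon S(\frakp_i)\rightarrow R^{K_j}.
\]
The first sends $u\otimes1$ to $u\cdot v_0$, and the second is the
algebra homomorphism extending the inclusion $\frakp_i\subset R_1$.

\begin{lemma}\label{L:lift}
If $\mu_i$ is surjective, or bijective, then so is $m_i$.
\end{lemma}

\begin{proof}
As $K_j$ is compact, $R^{K_j}$ is the graded module of $\Vmin^{K_j}$.
By the Poincar\'e--Birkhoff--Witt theorem, $\mu_i$ is the graded map
of $m_i$. Now induct on the degree.
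\end{proof}

\section{Main results}

\subsection{}
We begin with the two identities.

\begin{prop}\label{P:main}
In all three types, $u\otimes1\mapsto u\cdot v_0$ is an isomorphism of
$(\frakg,K)$-modules
\[
U(\frakg)\otimes_{U(\frakk)}\bbC\cong\Vmin^{K'}.
\]
In types $\bfE_6$ and $\bfE_7$ we also have
$U(\frakg')\cdot v_0=\Vmin^K$.
\end{prop}

\begin{proof}
By Proposition~\ref{P:K1} below, $\mu_2$ is bijective in all three
types. By Proposition~\ref{P:K2}, $\mu_1$ is bijective in type
$\bfE_6$ and surjective in type $\bfE_7$. Apply Lemma~\ref{L:lift}.
\end{proof}

\subsection{}
We recall some standard facts on spherical modules. Put
$E=U(\frakg)\otimes_{U(\frakk)}\bbC$ and $Z=U(\frakg)^G$. As $G$ is
split, Chevalley's restriction theorem gives
$S(\frakg)^G\cong S(\frakp)^K$, and hence $Z\cong E^K$. For a
character $\chi$ of $Z$, let $E_\chi=E/(\ker\chi)E$. This module is
finitely generated and is killed by an ideal of finite codimension in
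the center of $U(\frakg)$, so it has finite length
\cite[Corollary 3.4.7 and Theorem 4.2.1]{W}. It is generated by the
line $E_\chi^K$. A proper submodule thus has no nonzero $K$-fixed
vector, so $E_\chi$ has a unique irreducible quotient $\sigma_\chi$,
and $\dim\sigma_\chi^K=1$. Every irreducible spherical module is
isomorphic to exactly one $\sigma_\chi$. We define $Z'$, $E'_\psi$ and
$\sigma'_\psi$ for $G'$ in the same way.

By Proposition~\ref{P:main}, $\Vmin^{K\times K'}$ is a free $Z$-module
with basis $v_0$. Hence there is a unique homomorphism
$\gamma\colon Z'\rightarrow Z$ such that
\[
\xi\cdot v_0=\gamma(\xi)\cdot v_0\qquad(\xi\in Z').
\]
Both $\xi$ and $\gamma(\xi)$ commute with $\frakg$ and $\frakg'$, so
they agree on $U(\frakg)\cdot v_0$ and on $U(\frakg')\cdot v_0$. The
correspondence of infinitesimal characters of \cite{HPS} and \cite{Li}
assigns to $\xi$ a central element of $U(\frakg)$ that acts as $\xi$
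does on all of $\Vmin$. Evaluating on $v_0$, we see that this element
is $\gamma(\xi)$.

\begin{lemma}\label{L:gamma}
The homomorphism $\gamma$ is surjective.
\end{lemma}

\begin{proof}
In types $\bfE_6$ and $\bfE_7$, take $K'$-invariants in
$U(\frakg')\cdot v_0=\Vmin^K$ to get $Z'\cdot v_0=Z\cdot v_0$.

In type $\bfE_8$ we use the explicit form of the correspondence in
\cite{HPS} and \cite{Li}: under the Harish-Chandra isomorphisms,
$\gamma$ is the restriction of Weyl group invariants of $\mathbf F_4$
to an affine plane orthogonal to the two long simple roots. In the
usual coordinates, leading terms are thus restricted to the plane
$\{(t,s,s,s)\}$. The invariant $\sum x_i^2$ restricts to $t^2+3s^2$,
which vanishes at $(\sqrt{-3},1,1,1)$. The invariant
$\sum_{i<j,\pm}(x_i\pm x_j)^6$ does not vanish there, since its terms
equal $0$ or $64$ and are not all $0$. As the invariants of
$\mathbf G_2$ are generated in degrees $2$ and $6$, these two
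restrictions generate them.
\end{proof}

\begin{cor}\label{C:one}
Let $H$ be of any of the three types, and let $\chi$ and $\psi$ be
characters of $Z$ and $Z'$.
\begin{enumerate}[(i)]
\item $\Theta(\sigma_\chi)\neq0$.
\item If $\Theta(\sigma'_\psi)\neq0$, then $\psi=\eta\circ\gamma$ for
a unique character $\eta$ of $Z$. In this case $\Theta(\sigma'_\psi)$
has finite length, and $\sigma_\eta$ is its unique irreducible
quotient.
\item The module $\sigma_\chi\otimes\sigma'_\psi$ occurs at most once
as a quotient of $\Vmin$.
\end{enumerate}
\end{cor}

\begin{proof}
The $(\frakg,K)$-module $\Vmin^{K'}\cong E$ is a direct summand of
$\Vmin$ and maps onto $\sigma_\chi$. This gives (i). Taking
$K'$-invariants in
$\Vmin\rightarrow\Theta(\sigma'_\psi)\otimes\sigma'_\psi$ gives a
surjection $E\rightarrow\Theta(\sigma'_\psi)$, and shows that
$\gamma(\xi)$ acts on $\Theta(\sigma'_\psi)$ by $\psi(\xi)$. If
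$\Theta(\sigma'_\psi)\neq0$, then by Lemma~\ref{L:gamma} all of $Z$
acts on it by a character $\eta$, determined by
$\psi=\eta\circ\gamma$. So $\Theta(\sigma'_\psi)$ is a nonzero
quotient of $E_\eta$, which proves (ii). Finally, the maps
$\Vmin\rightarrow\sigma_\chi\otimes\sigma'_\psi$ correspond to the
maps $\Theta(\sigma'_\psi)\rightarrow\sigma_\chi$. Such a map is
determined by the image of the generator of $E$ in the line
$\sigma_\chi^K$, whence (iii).
\end{proof}

\begin{cor}\label{C:two}
Let $H$ be of type $\bfE_6$ or $\bfE_7$, let $\chi$ be a character of
$Z$, and put $\psi=\chi\circ\gamma$. Then $\Theta(\sigma_\chi)$ has
finite length and $\sigma'_\psi$ is its unique irreducible quotient.
In particular $\Theta(\sigma'_\psi)\neq0$, and its unique irreducible
quotient is $\sigma_\chi$.
\end{cor}

\begin{proof}
Taking $K$-invariants in
$\Vmin\rightarrow\sigma_\chi\otimes\Theta(\sigma_\chi)$ shows that
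$\Theta(\sigma_\chi)$ is a quotient of $U(\frakg')\cdot v_0$ on which
$\xi\in Z'$ acts by $\chi(\gamma(\xi))$. So it is a quotient of
$E'_\psi$, and it is nonzero by Corollary~\ref{C:one}(i). This proves
the first assertion. Hence $\sigma_\chi\otimes\sigma'_\psi$ is a
quotient of $\Vmin$, and Corollary~\ref{C:one}(ii) gives the second.
\end{proof}

\section{A pair of cubics}\label{S:cubics}

In this section we determine $R^{K_1}$, in all three types.

\subsection{}
Let $z\in R_1$ be a highest weight vector. The open cell $z\neq0$ of
the Grassmannian is the space of complex symmetric $4\times4$
matrices, all $4\times4$ matrices, or skew-symmetric $8\times8$
matrices, respectively. In the first two cases the functions $f/z$,
$f\in R_1$, are spanned by the minors of all sizes, including the
empty minor $1$. In the third they are spanned by the Pfaffians of the
principal submatrices, these being the coordinates of the pure spinor
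$\exp(X)$, $X\in\Lambda^2\bbC^8$.

In each case the cell is the complexification of the space $J$ of
Hermitian $4\times4$ matrices over $\bbF=\bbR$, $\bbC$ or $\mathbb H$,
respectively. For $\mathbb H$, we view $X\in J$ as a complex
$8\times8$ matrix and attach to it the skew-symmetric matrix
\[
\diag(w,w,w,w)X,\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
We write $\det X$ for its Pfaffian, which is the usual determinant if
$X$ is real. We call its sub-Pfaffians the minors of $X$, and we call
a minor principal if it comes from a principal quaternionic submatrix
of $X$.

Thus $R\subset\bbC[J][z]$, where $\bbC[J]$ is the algebra of complex
valued polynomials on $J$, and $R_1$ is spanned by $z$ times the
minors. By Section~\ref{SS:K1}, the group $K_1$ fixes $z$. (In type
$\bfE_6$, the factor $\det g$ coming from $\Sp_8$ cancels the one
coming from $\epsilon$.) It acts on $J$ by conjugations, and these
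include the conjugation by $\diag(g,1)$ for every $g$ in the unitary
group $\rU_3(\bbF)$. For $\bbF=\bbC$, rescale $\diag(g,1)$ to have
determinant one.

\subsection{}
Write $X=\left(\begin{smallmatrix}Y&b\\b^*&a\end{smallmatrix}\right)$
with $Y$ of size $3$. Define $p_i,q_i\in\bbC[J]$ by
\[
P(t)=\det(Y+t)=\sum_{i=0}^3p_it^i,\qquad
Q(t)=\det\begin{pmatrix}Y+t&b\\b^*&a\end{pmatrix}=\sum_{i=0}^3q_it^i .
\]
Note that $p_3=1$.

\begin{prop}\label{P:K1}
The map $\mu_2\colon S(\frakp_2)\rightarrow R^{K_1}$ is bijective.
\end{prop}

\begin{proof}
We start in degree one. The matrices $\diag(\pm1,\pm1,\pm1,1)$ act on
each minor by a character, which is trivial only if the minor is
principal. The group $\frakS_3\subset\rU_3(\bbF)$ of permutation
matrices permutes the sixteen principal minors, and the eight orbit
sums are the $p_i$ and the $q_i$. So $R_1^{K_1}$ lies in the span of
the $zp_i$ and the $zq_i$. Since it contains the $8$-dimensional space
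$\frakp_2$, these eight elements form a basis of $\frakp_2$. Let
$L\subset\frakp_2$ be the span of $zp_0,\dots,zp_3$.

By the spectral theorem, every $X\in J$ is conjugate under
$\rU_3(\bbF)$ to a matrix with $Y=\diag(y_1,y_2,y_3)$. A further
diagonal conjugation makes the entries $b_1,b_2,b_3$ of $b$ real. An
invariant is determined by its restriction to such matrices, and this
restriction is even in each $b_i$. With $c_i=b_i^2$, we get an
embedding
\[
R^{K_1}\subset\bbC[z,y_1,y_2,y_3,a,c_1,c_2,c_3]^{\frakS_3}.
\]
On these matrices
\[
P(t)=\prod_i(t+y_i),\qquad
Q(t)=aP(t)-\sum_ic_i\prod_{j\neq i}(t+y_j),
\]
and therefore
\begin{equation}\label{E:solve}
a=q_3,\qquad c_i=-Q(-y_i)/P'(-y_i).
\end{equation}
Let $F=\bbC(z,y_1,y_2,y_3)$. By \eqref{E:solve},
$F[a,c_1,c_2,c_3]=F[zq_0,\dots,zq_3]$, so the $zq_i$ are algebraically
independent over $F$. They are fixed by $\frakS_3$. Hence
\[
R^{K_1}\subset F^{\frakS_3}[zq_0,\dots,zq_3],
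\]
and $F^{\frakS_3}$ is the field of rational functions in the four
independent variables $zp_0,\dots,zp_3$. This shows that $\mu_2$ is
injective. It also shows that every element of $R^{K_1}$ is a fraction
with numerator in $S(\frakp_2)$ and denominator in $S(L)$.

Now write $f\in R^{K_1}$ as $u/d$, with $u$ and $d$ coprime in the
polynomial ring $S(\frakp_2)$. Then $d$ divides a nonzero element of
$S(L)$, so $d\in S(L)$. Since $K_2$ commutes with $K_1$, the same
applies to $k^{-1}f=k^{-1}u/k^{-1}d$ for every $k\in K_2$. Thus
\[
d\in\bigcap_{k\in K_2}S(kL)=S\Bigl(\,\bigcap_{k\in K_2}kL\Bigr).
\]
The last intersection is a proper $K_2$-submodule of the irreducible
module $\frakp_2$, so it is zero. Hence $d$ is a constant and
$f\in S(\frakp_2)$.
\end{proof}

\section{Some Pl\"ucker relations}\label{S:plucker}

It remains to find generators of $R^{K_2}$ in types $\bfE_6$ and
$\bfE_7$.

\subsection{}
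In type $\bfE_7$, the algebra $R$ is generated by the maximal minors
of a generic $4\times8$ matrix. By Section~\ref{SS:K2}, the group
$\SU_{2,l}$ acts on the first two columns, and $\SU_{2,s}$ acts
simultaneously on the other three pairs of columns. Put
$B=R^{\SU_{2,l}}$.

\begin{lemma}\label{L:B}
The algebra $B$ is generated by the maximal minors that involve both
or neither of the first two columns.
\end{lemma}

\begin{proof}
Consider the semistandard tableaux with $n$ columns of height $4$ and
entries in $\{1,\dots,8\}$. To each one attach the product of the
minors indexed by its columns. These products form a basis of $R_n$
consisting of weight vectors \cite[Section 8.1]{Fu}. The entries $1$
and $2$ of a tableau fill a diagram with rows of lengths $r\geq s$. If
the other entries are kept fixed, the possible fillings of this
diagram have the $\SU_{2,l}$-weights $r-s,r-s-2,\dots,s-r$, which are
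those of an irreducible module. So $\dim B_n$ is the number of
tableaux with $r=s$. Each column of such a tableau contains both or
neither of $1$ and $2$. The corresponding basis vectors are therefore
invariant, and they span $B_n$.
\end{proof}

\begin{prop}\label{P:K2}
The map $\mu_1\colon S(\frakp_1)\rightarrow R^{K_2}$ is surjective in
type $\bfE_7$ and bijective in type $\bfE_6$.
\end{prop}

\begin{proof}
We treat $\bfE_7$ first.

\smallskip\noindent
\underline{Case $\bfE_7$}: Write the generic matrix as $(u_1,u_2,M)$,
with $M$ of size $4\times6$. Define skew-symmetric $6\times6$ matrices
$\alpha$ and $\beta$ by
\[
x^t\alpha y=\det(u_1,u_2,Mx,My),\qquad
x^t\beta y=\det(M^t,x,y)\qquad(x,y\in\bbC^6).
\]
Up to sign, their entries above the diagonal are the thirty generators
in Lemma~\ref{L:B}. The two forms are pulled back from
$\bbC^4/\langle u_1,u_2\rangle$ and from
$\bbC^6/\operatorname{im}M^t$, which are generically planes. In
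particular $M\beta=0$, and we obtain
\begin{equation}\label{E:plucker}
\operatorname{rank}\alpha\leq2,\qquad
\operatorname{rank}\beta\leq2,\qquad\alpha\beta=0.
\end{equation}

Cut $\alpha$ and $\beta$ into $2\times2$ blocks. An element
$g\in\SU_{2,s}$ acts on a block $T$ of $\alpha$ by $T\mapsto g^tTg$,
and on a block of $\beta$ by $T\mapsto g^{-1}T(g^{-1})^t$. The skew
part of a block is invariant, and the symmetric part transforms as
$S^2\bbC^2$. So $R_1^{K_2}$ is spanned by the skew parts of the twelve
blocks on or above the diagonal. As $\dim\frakp_1=12$, this space is
$\frakp_1$.

We now compute in $\bar B=B/\frakp_1B$, where all blocks become
symmetric. Since $\alpha$ and $\beta$ are skew-symmetric, they take
the form
\[
\alpha=\begin{pmatrix}0&wA_3&-wA_2\\-wA_3&0&wA_1\\wA_2&-wA_1&0
\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&C_3w&-C_2w\\-C_3w&0&C_1w\\C_2w&-C_1w&0
\end{pmatrix},
\]
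with $w$ as in Section~\ref{S:cubics}. Here the $A_i$ and $C_i$ are
traceless $2\times2$ matrices whose entries generate $\bar B$, and
$\SU_{2,s}$ acts on them by simultaneous conjugation.

We claim that the product of any two of these six matrices is zero.
The rank condition in \eqref{E:plucker} gives
\[
\alpha_{rs}\alpha_{kl}=\alpha_{rk}\alpha_{sl}-\alpha_{rl}\alpha_{sk}.
\]
If $r$ and $s$ are the two rows of a block row, then $\alpha_{rs}=0$
in $\bar B$. Hence all $2\times2$ minors of a block row vanish. In
other words $\adj(T)T'=0$ for any blocks $T$ and $T'$ in the same
block row, where $\adj$ denotes the adjugate. Since $\adj(A)=-A$ for
traceless $A$, we get $A_iA_j=0$ for all $i,j$. In the same way
$C_iC_j=0$. Next, block $(i,j)$ of the equation $\alpha\beta=0$ reads
\[
A_jC_i=\delta_{ij}\sum_kA_kC_k .
\]
Summing over $i=j$ shows that $\sum_kA_kC_k=0$. So $A_jC_i=0$ for all
$i,j$, and taking adjugates gives $C_iA_j=0$. The claim follows.

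The invariants of several matrices under simultaneous conjugation are
generated by the traces of words in the matrices
\cite[Theorem 1.3]{Pr}. By complete reducibility, the images of these
traces generate $\bar B^{\SU_{2,s}}$. They all vanish, so
$\bar B^{\SU_{2,s}}=\bbC$. Thus $R_n^{K_2}\subset\frakp_1B_{n-1}$ for
$n\geq1$. Averaging over $\SU_{2,s}$ gives
$R_n^{K_2}=\frakp_1R_{n-1}^{K_2}$, and $\mu_1$ is surjective.

\smallskip\noindent
\underline{Case $\bfE_6$}: Restriction to the Lagrangian Grassmannian
is a $K_2$-equivariant graded surjection from the ring of the previous
case onto $R$. So $R^{K_2}$ is again generated in degree one. The
$K_2$-invariants in $\Lambda^4\bbC^8$ and in $\Lambda^2\bbC^8$ have
dimensions $12$ and $1+6$. Hence $R_1^{K_2}$ has dimension $5$ and
equals $\frakp_1$, and $\mu_1$ is surjective.

Taking $K_1$-invariants and using Proposition~\ref{P:K1}, we get a
surjection
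\[
S(\frakp_1)^{K_1}\rightarrow R^{K_1\times K_2}\cong S(\frakp_2)^{K_2}.
\]
Both $G_1$ and $G_2$ have real rank two, so both sides are domains of
Krull dimension two, and this map is injective. Suppose that
$\mu_1(f)=0$. View $f$ as a complex valued polynomial on the real form
of $\frakp_1^*$. The average of $f\bar f$ over $K_1$ is an invariant
in the ideal $\ker\mu_1$, so it is zero. Since $f\bar f\geq0$, this
forces $f=0$.
\end{proof}

\subsection{}
We end by noting that Proposition~\ref{P:K2} has no analogue in type
$\bfE_8$. There $\SU_{2,l}$ and the factor $\SU_2$ of $K_1$ form a
group $\Spin_4$, which acts on the first summand of
$\bbC^{16}=\bbC^4\oplus(\bbC^2\otimes\bbC^6)$, while
$\SU_{2,s}\times\Sp_6$ acts on the second. The module $R_2$ is one of
the two halves of $\Lambda^8\bbC^{16}$, so its $\Spin_4$-invariants
form a copy of $\Lambda^4(\bbC^2\otimes\bbC^6)$. The
$\SU_{2,s}$-invariants in the latter form the Schur module of $\bbC^6$
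of shape $(2,2)$, which has dimension $105$. But
$\frakp_1=\bbC^2\otimes\bbC^{14}$, so
$S^2(\frakp_1)^{\SU_2}=\Lambda^2\bbC^{14}$ has dimension $91$. Hence
$\mu_1$ is not surjective. A similar excess of dimension $14$ appears
in \cite{Sa26b}. This count concerns the graded map only. As in
\cite{LS19}, we make no claim about the second identity in type
$\bfE_8$.

\end{document}
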